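\documentclass[leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}%
        {\z@}{-3.25ex plus -1ex minus-.2ex}{-1em}{\bfseries}}
\makeatother

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\zz}{\text{$2$-$2$}}
\newcommand{\dd}{\text{$3$-$3$}}

\title{Alternating monodromy on the generic curve\\ via nodal rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bouw and Wewers proved that, in every characteristic, the generic curve of
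genus $g$ is a tame cover of $\PP^1$ with monodromy group $A_n$ once $n$
reaches an explicit bound. We give a short proof, without induction on the
genus or the degree and without computer calculations, by smoothing all nodes
of a generic $g$-nodal rational curve at once. The proof recovers all their
bounds and ramification types, and it improves the bound in characteristic $3$.
\end{abstract}

\section{Introduction}

\subsection{}

Fix a characteristic $p\geq 0$, with prime field $k_0$. Throughout, $k$ is an
algebraically closed extension of $k_0$. The coarse moduli space $\M_g$ of
smooth projective curves of genus $g$ over $k_0$ is irreducible \cite{DM}, and
a curve over $k$ is called \emph{generic} if its moduli point is the generic
point of $\M_g$.

By a \emph{tame cover} we mean a finite separable morphism $f:X\to\PP^1_k$
from a smooth connected projective curve, with all ramification indices
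invertible in $k$. Its \emph{monodromy group} is the group of its Galois
closure, acting on the sheets of $f$. Its \emph{type} lists the cycle type of
an inertia generator at each branch point; thus $3$ stands for a $3$-cycle and
$\zz$ for a double transposition. We give a new proof of the following result
of Bouw and Wewers \cite[Theorem 1]{BW}.

\begin{thm}\label{main}
A generic curve of genus $g\geq0$ over $k$ is a tame cover of $\PP^1_k$ of
degree $n$ with monodromy group $A_n$ whenever one of the following holds:
\begin{itemize}
\item[(a)] $p\neq2,3$ and $n\geq\max(g+3,2g+1)$;
\item[(b)] $p=2$, $n+g$ is odd and $n\geq\max(g+3,2g+1)$;
\item[(c)] $p=2$, $n+g$ is even and $n\geq\max(g+6,2g+3)$;
\item[(d)] $p=3$ and $n\geq\max(7,g+6,2g+1)$.
\end{itemize}
\end{thm}

Over the complex numbers, the theorem goes back to Fried, Klassen and
Kopeliovich \cite{FKK} for $g=1$, and to Magaard and V\"olklein \cite{MV} for
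all $(g,n)\neq(2,5)$. Farkas, Moschetti, Naranjo and Pirola \cite{FMNP} later
counted the complex covers of degree $2g+1$ and type $(3,\dots,3)$, using
curves with $g$ elliptic tails. For $p\neq3$, Schr\"oer \cite{Schroer}
smoothed cusps to obtain covers with only triple ramification on a locus of
dimension at least $2g-3$ in $\M_g$.

We also prove the refinement \cite[Theorem 10]{BW}, which prescribes the type
of the cover; see Theorem \ref{precise}. For double transpositions our range is
larger than the one in \cite{BW}. In particular, for $g\geq1$ the bound in (d)
can be lowered to $n\geq\max(g+4,2g+1)$.

\subsection{}

The proofs in \cite{MV} and \cite{BW} raise the genus one step at a time. At
each step one must know that two points in a fibre of the previous cover define
a generic two-pointed curve. In \cite{BW} this takes one argument in genus $1$
and another, involving Hurwitz spaces, in higher genus. The covers of genus $0$
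come from a second induction, on the degree. In characteristic $3$ its initial
cases use gluing at ramified points, Riemann's Existence Theorem and computer
checks.

Our proof stays on the projective line until the last step. A rational function
$h$ of degree $d$ with $d-1$ movable branch points gives a family of plane
curves $h(x)=h(y)$ of dimension at least $d-1$. Passing through a point is a
linear condition on a plane curve. So if $g\leq d-1$, a member of the family
passes through $g$ generic points $(x_i,y_i)$. This says that $h$ descends to
the generic rational curve with $g$ nodes. We add one sheet for each node and
smooth the nodes with independent parameters. The result is a cover of degree
$n=d+g$ by the generic curve, and the inequality $g\leq d-1$ is the bound
$n\geq2g+1$. The functions $h$ are made by joining small covers along a common
sheet, which lets us read off the monodromy group from a commutator.

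Several ingredients are borrowed. Degeneration to a $g$-nodal rational curve is
Castelnuovo's idea \cite{Castelnuovo}. The permutations that add a handle come
from \cite[Lemma 2.4]{MV}, and Lemma \ref{interp} develops the observation of
\cite[Lemma 2.3]{MV} that varying a function makes a pair of points in a fibre
general. Lemma \ref{glue} is standard patching, as in \cite[\S2.1]{BW}, but
with several parameters and only unramified nodes. Two explicit rational
functions in \S\ref{genus0} are taken from \cite{BW}. No result of \cite{BW} or
\cite{MV} is assumed. The outside inputs for Theorem \ref{main} are the lifting
theorem for tame covers and the moduli space of stable curves, both of which
are also used in \cite{BW}.

\section{From genus $0$ to genus $g$}

Until \S\ref{proof} we enlarge $k$ freely. Algebraic independence is over $k_0$
unless another field is named. We use the elementary fact that \emph{a
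transitive permutation group generated by $3$-cycles is the alternating group}.

\subsection{Deformation of covers of a comb}

Let $R$ be a complete noetherian local ring with residue field $k$, let $\Z$ be
a flat projective nodal curve over $R$, and let $D$ be a union of disjoint
sections in its smooth locus. A finite $\Z$-scheme is \emph{tame along $D$} if
it is \'etale outside $D$ and, \'etale locally along $D$, a disjoint union of
Kummer covers $w^e=t$. Here $t$ is a local equation of $D$ and $e$ is
invertible in $k$. Grothendieck's lifting theorem says:
\begin{quote}\itshape
Restriction to the closed fibre is an equivalence from finite $\Z$-schemes tame
along $D$ to finite $\Z_k$-schemes tame along $D_k$.
\end{quote}
Indeed, \'etale covers and Kummer covers lift uniquely over nilpotent
thickenings, and the resulting formal cover is algebraic by the existence
theorem. See \cite{SGA1}, or \cite[Theorem 3.1.1]{Wewers}, where ramification
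at the nodes is also allowed.

For $G\subset S_n$, a \emph{$G$-cover} is a tame Galois cover $Y\to\PP^1_k$
with group $G$. Its \emph{associated curve} $X=(Y\times\{1,\dots,n\})/G$ has
degree $n$ over $\PP^1_k$ and one component for each orbit of $G$. If $G$ is
transitive, then $X$ is a tame cover with monodromy group $G$, and every tame
cover arises in this way from its Galois closure. A point $w\in Y$ over a
non-branch point $z$ numbers the fibre of $X$ over $z$, by $j\mapsto[w,j]$.

For example, if $\sigma\in S_n$ has order $e>1$ invertible in $k$, then
$w^e=(z-1)/z$ defines a $\gen\sigma$-cover with two branch points, both with
the cycle type of $\sigma$. We call it the \emph{cyclic cover of $\sigma$}. Its
associated curve consists of one projective line for each cycle of $\sigma$,
fixed letters included.

\begin{lem}\label{glue}
Let $G_0,\dots,G_m\subset S_n$ be subgroups generating $G$. Let $Y_i$ be a
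$G_i$-cover with associated curve $X_i$, the coordinate on the target being
chosen so that $\infty$ is not a branch point. For $i=1,\dots,m$, choose
$w_i\in Y_0$ over distinct non-branch points $z_i\in k$, and $w_i'\in Y_i$ over
$\infty$. Then there is a flat projective nodal curve $\X$ over a power series
ring $R=k[[s_1,\dots,s_m,u_1,\dots,u_N]]$ with the following properties.
\begin{itemize}
\item[(i)] The closed fibre is obtained from $X_0\sqcup\dots\sqcup X_m$ by
identifying $[w_i,j]$ with $[w_i',j]$, for all $i\geq1$ and all $j$. At this
node, $\X$ has the \'etale local equation $vv'=s_i$.
\item[(ii)] The geometric generic fibre is the associated curve of a $G$-cover.
This cover has algebraically independent branch points, and its type is the
concatenation of the types of $Y_0,\dots,Y_m$.
\end{itemize}
\end{lem}

\begin{proof}
Let $N$ be the total number of branch points of $Y_0,\dots,Y_m$. Let $\Z$ be
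the blow-up of $\PP^1_R$, with coordinate $z$, along the $m$ subschemes
$z-z_i=s_i=0$. Its closed fibre is a comb, consisting of a spine with
coordinate $t_0=z$ and $m$ teeth with coordinates $t_i=(z-z_i)/s_i$. The point
$t_i=\infty$ of the $i$th tooth meets the spine at $z_i$, and there $\Z$ has
the equation $(z-z_i)\,t_i^{-1}=s_i$.

Place $\Ind_{G_i}^GY_i$ over the component with coordinate $t_i$, and identify
$\gamma w_i$ with $\gamma w_i'$ for all $\gamma\in G$ and $i\geq1$. This gives
a cover of the comb with an action of $G$, \'etale over the nodes. It is
connected: $G$ permutes the connected components transitively, and the one
containing $Y_0$ contains every $Y_i$, so it is stable under every $G_i$.

If the $l$th branch point is $t_i=b$, extend it to the section $t_i=b+u_l$ of
$\Z$. By the lifting theorem, the cover and the action of $G$ lift to
$\Y\to\Z$, tame along these sections and with the same inertia groups. The
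closed fibre of $\Y$ is connected and reduced, so the geometric generic fibre
is connected, by semicontinuity of $h^0(\mathcal O)$. It is therefore a
$G$-cover of the stated type. Its branch points $b+u_l$ and $z_i+s_i(b+u_l)$
are algebraically independent.

Put $\X=(\Y\times\{1,\dots,n\})/G$. The stabilizers have order invertible in
$k$ and are trivial at the nodes. Hence the quotient commutes with passage to
fibres, and $\X\to\Z$ is \'etale over the nodes. This gives (i) and (ii).
\end{proof}

\subsection{An interpolation lemma}

The next lemma puts a given rational function on the generic $g$-nodal rational
curve.

\begin{lem}\label{interp}
Let $h:\PP^1_k\to\PP^1_k$ be a tame cover with $r$ algebraically independent
branch points, and let $1\leq g\leq r$. After enlarging $k$ and changing the
coordinate on the source, there are algebraically independent elements
$x_1,y_1,\dots,x_g,y_g\in k$ with
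\[
   h(x_i)=h(y_i)\qquad(i=1,\dots,g),
\]
such that these $g$ values are distinct, finite, and not branch points.
\end{lem}

\begin{proof}
Pick three points over $0,1,\infty$. Choose the coordinate on the source so
that these points and the branch points are $r+3$ algebraically independent
elements. Write $h=P/Q$ with coprime polynomials $P,Q$. The $r+3$ elements are
algebraic over the field generated by the ratios of the coefficients of $P$ and
$Q$, so this field has transcendence degree at least $r+3$.

Regard
\[
   \Phi_h(x,y)=P(x)Q(y)-P(y)Q(x)
\]
as a point of the projective space, over $k_0$, of nonzero polynomials of
degree at most $\deg h$ in each variable. Let $V$ be the closure of this point.
The coefficients of $\Phi_h$ are the Pl\"ucker coordinates of the span of $P$
and $Q$. So $\Phi_h$ determines $h$ up to the three-dimensional group of
automorphisms of the target, and $\dim V\geq r\geq g$.

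Consider
\[
   I=\{(\Phi;x_1,y_1,\dots,x_g,y_g)\in V\times\Aff^{2g}\;:\;
        \Phi(x_i,y_i)=0\text{ for all }i\}.
\]
Every fibre of $I\to\Aff^{2g}$ is cut out in the projective variety $V$ by $g$
linear equations. It is therefore nonempty, of dimension at least $\dim V-g$.
So some irreducible component $I'$ of $I$ dominates $\Aff^{2g}$ and has
dimension at least $\dim V+g$. On the other hand, the fibres of $I\to V$ have
dimension at most $g$, because $\Phi\neq0$. Hence $I'$ also dominates $V$, with
generic fibre of dimension $g$.

Let $(x_1,y_1,\dots,x_g,y_g)$ be a generic point of the fibre of $I'$ over the
$k$-point $\Phi_h$. Then $h(x_i)=h(y_i)$. This point lies over the generic
point of $I'$, so its coordinates are algebraically independent over $k_0$.
Over $k$ it has transcendence degree $g$. Since $h$ is finite, the $g$ values
$h(x_i)$ are algebraically independent over $k$. In particular they are
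distinct, finite, and not branch points. Now enlarge $k$ to contain the $x_i$
and $y_i$.
\end{proof}

\subsection{Adding $g$ handles at once}

For double transpositions we need the following condition on a group
$G_0\subset S_d$. It holds for $A_d$ if $d\geq4$.
\begin{itemize}
\item[$(*)$] For any two letters $a\neq b$, the group $G_0$ contains a double
transposition of the form $(a,b)(c,c')$.
\end{itemize}

\begin{prop}\label{handles}
Let $h:\PP^1_k\to\PP^1_k$ be a tame cover of degree $d$, with monodromy group
$G_0\subset A_d$ and with $r$ algebraically independent branch points. Let
$1\leq g\leq r$ and $n=d+g$. Assume that
\begin{itemize}
\item[(A)] $p\neq3$, or
\item[(B)] $p\neq2$ and $G_0$ satisfies $(*)$.
\end{itemize}
Then, over an extension of $k$, some generic curve of genus $g$ is a tame cover
of $\PP^1$ of degree $n$ with monodromy group $A_n$. Its type is that of $h$
followed by $2g$ further entries, equal to $3$ in case {\rm(A)} and to $\zz$ in
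case {\rm(B)}.
\end{prop}

\begin{proof}
Take $x_i,y_i$ as in Lemma \ref{interp}. Let $Y_0$ be the Galois closure of
$h$, and view $G_0$ as a subgroup of $S_n$. The associated curve of $Y_0$
consists of the source $C$ of $h$ and of lines $L_1,\dots,L_g$, belonging to
the new letters $d+1,\dots,d+g$. Choose $w_i\in Y_0$ over $z_i=h(x_i)$, and
write $x_i=[w_i,a_i]$ and $y_i=[w_i,b_i]$. Put
\[
  \sigma_i=\begin{cases}
     (a_i,b_i,d+i)&\text{in case (A)},\\
     (a_i,b_i)(c_i,d+i)&\text{in case (B), where }
        \tau_i=(a_i,b_i)(c_i,c_i')\in G_0.
  \end{cases}
\]
Apply Lemma \ref{glue} to $Y_0$ and the cyclic covers of
$\sigma_1,\dots,\sigma_g$. We obtain a curve $\X$ over $R$ whose geometric
generic fibre is a cover of degree $n$ of the required type.

\emph{The group.} The group $G=\gen{G_0,\sigma_1,\dots,\sigma_g}$ lies in
$A_n$. For each $i$ it contains a $3$-cycle moving $d+i$ and two of the old
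letters $1,\dots,d$, namely $\sigma_i$ in case (A) and $\sigma_i\tau_i$ in case
(B). Since $G_0$ is transitive on the old letters, the $G_0$-conjugates of
these $3$-cycles generate a transitive group. Hence $G=A_n$.

\emph{The closed fibre.} All its components are projective lines. We
successively delete components meeting the rest in a single point. First delete
the lines belonging to fixed letters of the $\sigma_i$. Then delete the $L_i$,
which is possible because $d+i$ is moved by $\sigma_i$ only. In case (B),
finally delete the lines belonging to the cycles $(c_i,d+i)$. What remains is
$C$ with $g$ disjoint lines $T_i$, where $T_i$ meets $C$ in $x_i$ and $y_i$.
Thus $\X$ has genus $g$, and the stable model of its closed fibre is $C$ with
$x_i$ and $y_i$ identified for each $i$. The only cycles in the dual graph of
the closed fibre are the $g$ cycles given by $C\cup T_i$, and both nodes of the
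$i$th cycle have the equation $vv'=s_i$.

\emph{Genericity.} Passing to stable models gives a morphism
$\varphi:\Spec R\to\Mbar_g$: add sections to make $\X$ a stable pointed curve,
and then forget them \cite{Knudsen}. (For $g=1$ keep one section through $C$,
and read $\Mbar_1$ as the projective $j$-line.) For $0\leq j<g$ let
$\eta_j\in\Spec R$ be the prime $(s_1,\dots,s_j)$, and let $\eta_g$ be the
closed point. Over $\eta_j$, a node $vv'=s_i$ survives exactly if $i\leq j$. So
the dual graph of the geometric fibre over $\eta_j$ arises from that of the
closed fibre by contracting the edges with $i>j$, and its first Betti number is
$j$. This number depends only on the stable model. Hence
$\varphi(\eta_0),\dots,\varphi(\eta_g)$ are distinct points, each a
specialization of the one before.

Since the $x_i,y_i$ are algebraically independent, $\varphi(\eta_g)$ is the
generic point of the locus of irreducible rational $g$-nodal curves. This locus
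has dimension $2g-3$ for $g\geq2$ and $0$ for $g=1$, so it has codimension $g$
in $\Mbar_g$. Therefore $\varphi(\eta_0)$ is the generic point of $\Mbar_g$.
\end{proof}

\section{The main result}

\subsection{The case $g=0$}\label{genus0}

It remains to supply the functions $h$.

\begin{prop}\label{zero}
In each of the following cases there is, over an extension of $k$, a tame cover
$h:\PP^1\to\PP^1$ of degree $d$ with $r$ algebraically independent branch
points, whose type and monodromy group $G\subset A_d$ are as stated.
\begin{itemize}
\item[(a)] $p\neq3$ and $d\geq3$, with $d$ odd if $p=2$. Here $r=d-1$, the type
is $(3,\dots,3)$ and $G=A_d$.
\item[(b)] $p=2$ and $d\geq6$ is even. Here $r=d-3$, the type is
$(5,\dd,3,\dots,3)$ and $G=A_d$.
\item[(c)] $p\neq2$ and $d\geq4$. Here $r=d-1$, the type is $(\zz,\dots,\zz)$
and $G$ satisfies $(*)$. If $d\geq7$, then $G=A_d$.
\end{itemize}
\end{prop}

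\begin{proof}
Whenever we apply Lemma \ref{glue} in this proof, $Y_0$ is the trivial cover.
We use five tame covers of genus $0$, which we call blocks.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c}
\text{group}&\text{degree}&p&\text{type}&\text{function}\\ \hline
A_3&3&\neq3&(3,3)&x^3\\
A_4&4&\neq2,3&(3,3,3)&
   \frac{x^3(x-2)}{1-2x}=1+\frac{(x-1)^3(x+1)}{1-2x}\\
A_6&6&2&(5,\dd,3)&
   \frac{x^3(x^3+x^2+1)}{x+1}=1+\frac{(x^2+x+1)^3}{x+1}\\
V_4&4&\neq2&(\zz,\zz,\zz)&x^2+x^{-2}\\
D_5&5&\neq2&(\zz,\zz,\zz,\zz)&\text{see below}
\end{array}
\]
The second and third functions are from \cite[\S3.1]{BW}. The formulas display
their fibres over $0,1,\infty$, and the Riemann--Hurwitz formula leaves no room
for more ramification. Their groups are generated by inertia, so they consist
of even permutations, and the second group is $A_4$. The third contains a
$5$-cycle and is thus doubly transitive. Its $3$-cycles then generate a
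transitive subgroup, so it is $A_6$. The fourth function is the quotient map
for the Klein four-group $x\mapsto\pm x^{\pm1}$. The fifth block is given by
Lemma \ref{glue}, applied to the cyclic covers of $(1,2)(3,4)$ and
$(2,3)(4,5)$. These permutations generate the symmetry group $D_5$ of a
pentagon, and the genus is $0$ by Riemann--Hurwitz. The group $V_4$ satisfies
$(*)$. So does $D_5$, since any two vertices of a pentagon are exchanged by a
reflection.

Now take blocks of degrees $e_1,\dots,e_m$ with $d-1=\sum(e_i-1)$. Let their
groups $G_i$ act on subsets $\Omega_i$ which cover $\{1,\dots,d\}$ and meet
pairwise in $\{1\}$. The $G_i$ generate a transitive group $G\subset A_d$.
Lemma \ref{glue} gives a tame cover of degree $d$ with group $G$ and
algebraically independent branch points. Its ramification divisor has degree
$\sum(2e_i-2)=2d-2$, so its genus is $0$.

If $m=1$, then $G=G_1$. If $m\geq2$, then $G=A_d$. To see this, let
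$a\in\Omega_i$ and $b\in\Omega_j$ be different from $1$, with $i\neq j$. Choose
$\alpha\in G_i$ and $\beta\in G_j$ with $\alpha(1)=a$ and $\beta(1)=b$. Their
supports meet only in $1$, so $\alpha\beta\alpha^{-1}\beta^{-1}$ is a $3$-cycle
on $\{1,a,b\}$. These $3$-cycles generate a transitive group.

For (a), use blocks $A_3$, together with one block $A_4$ if $d$ is even. For
(b), use one block $A_6$ and blocks $A_3$. For (c) with $d\neq6$, use blocks
$V_4$ and $D_5$: the number $d-1$ is a sum of $3$'s and $4$'s, with at least
two summands if $d\geq7$.

For (c) with $d=6$, apply Lemma \ref{glue} to the block $V_4$ on $\{1,2,3,4\}$
and the cyclic cover of $(1,5)(2,6)$. The group is transitive and there are
five branch points of type $\zz$, so the genus is $0$. By conjugation, the
group contains the Klein four-groups on $\{1,2,3,4\}$, $\{3,4,5,6\}$ and
$\{1,2,5,6\}$. Every pair of letters lies in one of these sets, so $(*)$ holds.
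\end{proof}

\subsection{}\label{proof}

We can now prove the theorem with prescribed types. The statement below
contains \cite[Theorem 10]{BW}. Its part (a) gives Theorem \ref{main} (a) and
(b), and its parts (b) and (c) give Theorem \ref{main} (c) and (d),
respectively.

\begin{thm}\label{precise}
For a generic curve $X$ of genus $g\geq0$ over $k$, there are tame covers
$X\to\PP^1_k$ of degree $n$ with monodromy group $A_n$ of the following types.
\begin{itemize}
\item[(a)] Type $(3,\dots,3)$, with $n+g-1$ branch points, if $p\neq3$ and
$n\geq\max(g+3,2g+1)$. For $p=2$ we require that $n+g$ is odd.
\item[(b)] Type $(5,\dd,3,\dots,3)$, with $n+g-3$ branch points, if $p=2$,
$n+g$ is even and $n\geq\max(g+6,2g+3)$.
\item[(c)] Type $(\zz,\dots,\zz)$, with $n+g-1$ branch points, if $p\neq2$ and
$n\geq\max(g+4,2g+1)$. For $g=0$ we require that $n\geq7$, or that $n=6$ and
$p\neq3,5$.
\end{itemize}
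\end{thm}

\begin{proof}
It suffices to find the cover on one generic curve over one algebraically
closed field. Indeed, since $\M_g$ is irreducible, that curve becomes
isomorphic to $X$ over a common extension of the two fields. The cover and its
Galois closure then spread out over a $k$-variety, and a general $k$-point of
this variety gives a cover $X\to\PP^1_k$ with the same degree, type and group.

Put $d=n-g$. In each case the hypotheses imply that the corresponding part of
Proposition \ref{zero} applies to $d$, and that $g\leq r$. If $g\geq1$, apply
Proposition \ref{handles} to the resulting function $h$, using case (A) for (a)
and (b), and case (B) for (c). The cover obtained has $r+2g$ branch points, as
claimed. If $g=0$, then $h$ itself is the required cover, except in (c) for
$n=6$.

This last case is not needed for Theorem \ref{main}, and we treat it as in
\cite{BW}. Here $|A_6|$ is invertible in $k$. Hence every generating tuple of
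$A_6$ with product $1$ is the tuple of inertia generators of an $A_6$-cover of
$\PP^1_k$ \cite[XIII, 2.12]{SGA1}. Take
\[
 (\tau_1,\dots,\tau_5)=\bigl((1,3)(2,4),\ (1,4)(2,3),\ (1,2)(3,5),\
     (1,6)(3,5),\ (1,6)(3,4)\bigr).
\]
The product is $1$, because $\tau_1\tau_2=\tau_3\tau_4\tau_5=(1,2)(3,4)$. The
elements $\tau_3\tau_4$, $\tau_4\tau_5$ and $\tau_1\tau_3\tau_4\tau_1$ are
$3$-cycles on $\{1,2,6\}$, $\{3,4,5\}$ and $\{3,4,6\}$, so the tuple generates
$A_6$. The associated curve has genus $0$ by Riemann--Hurwitz.
\end{proof}

\subsection{Remaining cases in characteristic $2$ and $3$}

In characteristic $3$, eight pairs $(g,n)$ are left undecided in
\cite[\S3.3]{BW}. Theorem \ref{precise} (c) shows that seven of them occur:
\[
   (1,5),\ (1,6),\ (2,6),\ (2,7),\ (3,7),\ (3,8),\ (4,9).
\]
They come from the blocks $V_4$ and $D_5$, which are available because
Proposition \ref{handles} does not require $h$ to have alternating monodromy.
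The eighth pair, $(2,5)$, is not covered by Theorem \ref{precise}. In
characteristic $2$ our range is the same as that of \cite{BW}, and we make no
claim about the pairs outside it.

\begin{thebibliography}{99}

\bibitem{BW}
I.~I. Bouw and S.~Wewers.
Alternating groups as monodromy groups in positive characteristic.
\emph{Pacific J. Math.} 222 (2005), 185--199. arXiv:math/0402436.

\bibitem{Castelnuovo}
G.~Castelnuovo.
Numero delle involuzioni razionali giacenti sopra una curva di dato genere.
\emph{Rend. R. Accad. Lincei} (4) 5 (1889), 130--133.

\bibitem{DM}
P.~Deligne and D.~Mumford.
The irreducibility of the space of curves of given genus.
\emph{Publ. Math. IH\'ES} 36 (1969), 75--109.

\bibitem{FMNP}
G.~Farkas, R.~Moschetti, J.~C. Naranjo and G.~P. Pirola.
Alternating Catalan numbers and curves with triple ramification.
arXiv:1906.10406.

\bibitem{FKK}
M.~Fried, E.~Klassen and Y.~Kopeliovich.
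Realizing alternating groups as monodromy groups of genus one covers.
\emph{Proc. Amer. Math. Soc.} 129 (2001), 111--119.

\bibitem{SGA1}
A.~Grothendieck.
\emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}.
Lecture Notes in Math. 224, Springer, 1971.

\bibitem{Knudsen}
F.~F. Knudsen.
The projectivity of the moduli space of stable curves, II.
\emph{Math. Scand.} 52 (1983), 161--199.

\bibitem{MV}
K.~Magaard and H.~V\"olklein.
The monodromy group of a function on a general curve.
\emph{Israel J. Math.} 141 (2004), 355--368. arXiv:math/0304130.

\bibitem{Schroer}
S.~Schr\"oer.
Curves with only triple ramification.
\emph{Ann. Inst. Fourier} 53 (2003), 2225--2241. arXiv:math/0206091.

\bibitem{Wewers}
S.~Wewers.
Deformation of tame admissible covers of curves.
In \emph{Aspects of Galois theory}, London Math. Soc. Lecture Note Ser. 256,
Cambridge Univ. Press, 1999, 239--282.

\end{thebibliography}

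\end{document}
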